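\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{notas}[theo]{Notation}
\newtheorem*{hypgeo}{Geometric hypotheses}
\newtheorem*{hyppos}{Positivity hypothesis}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ql}{\overline{\mathbf Q}_\ell}
\newcommand{\kb}{\overline k}
\newcommand{\cO}{\mathscr O}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cT}{\mathscr T}
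\newcommand{\cY}{\mathscr Y}
\newcommand{\tL}{\widetilde\Lambda}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Points of bounded height and principal bundles]
{Points of bounded height and principal bundles\\
on flag varieties and hypersurfaces\\
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a principal bundle on a flag variety of Picard rank one, or on a general hypersurface of low degree, over a large finite field. We prove that its fibres at the points of large height over a global function field are equidistributed for the Tamagawa measure, with a power saving. The only condition on the bundle is a positivity hypothesis, which holds for almost all reductions of any bundle with stable adjoint bundle. We deduce the limiting distribution of the slopes of the tangent bundle of a hypersurface. We also deduce Peyre's formula for bundles of flag varieties in an open cone of heights, including a range in which almost no fibre has a point.
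\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Points of bounded height on flag varieties were counted by Franke, Manin and Tschinkel \cite{FMT} over number fields. Over function fields they were counted by Lai and Yeung \cite{LY} and by Peyre \cite{Pe1}, who identified the constant with a Tamagawa number. In these works the height zeta function is the value of an Eisenstein series at one principal bundle on the base curve. If the flag variety varies in a family over a variety $X$, this bundle varies with the rational point of $X$, and one has to know how it is distributed. This is the difficulty in the fibration problem of Chambert-Loir and Tschinkel \cite{CLT}. For the tangent bundle of $X$, it is the question of the distribution of the slopes of rational points, introduced by Peyre in \cite{Pe2,Pe3}.

The answers known to us rely on a group action. Families induced from torsors under tori are studied in \cite{CLT,St}. For homogeneous bundles on Grassmannians, equidistribution is proved in \cite{Sch,HK,BHW,Di}. On hypersurfaces of low degree, Browning and Sawin \cite{BS} show that few points have a very small minimal slope, but they do not obtain a limit law. Geometrically, the question is to count the points of the loci of jumping curves studied by Ran \cite{Ran}.

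We prove an equidistribution theorem in which neither the variety nor the bundle needs any symmetry (Theorem \ref{main}). For example, take a general hypersurface of low degree and of dimension $n$ over a large field $\mathbf F_q$. Among the rational curves on which the slope of the tangent bundle is an integer, the proportion on which this bundle is semistable tends to $\prod_{i=1}^{n-1}(1-q^{-i})$. There are three limitations. The constant field is fixed but must be large. The varieties and bundles are defined over it. For bundles of flag varieties we treat an open cone of heights, and not all of them.

As in \cite{EVW,ST,DLTT}, the estimate comes from a statement on cohomology in a linear range of degrees, together with an exponential bound for Betti numbers. We reduce to curves with bubbles at many prescribed points. Near each bubble the limit of the bundle is indeterminate, and we show that averaging over the possible limits gains one cohomological degree. This accumulation of small gains is reminiscent of Hooley's method, for which see \cite{KS}. Our local models adapt a construction of Drinfeld \cite{Dr}.

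Section 1 fixes the notation. Section 2 gives the hypotheses and describes the limit measure. In Section 3 we check the hypotheses in the examples and state the theorem with its consequences. Section 4 contains the proof.

\section{Points of bounded height}

\subsection{Notation}

\begin{notas}
Let $k_0$ be a finite field and let $k$ be a finite extension of $k_0$ with $q$ elements. Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $k$, with function field $F$ and class number $h_F$. The residue field $k_v$ of a place $v$ has $q_v$ elements.

Let $X\subset\PP^N_{k_0}$ be a smooth projective geometrically integral variety of dimension $n$, with affine cone $\widehat X$. We assume that $\cO(1)$ generates the geometric Picard group and that $\omega_X^{-1}=\cO(\iota)$ with $\iota\ge2$. The points of $X(F)$ of anticanonical height $q^{\iota d}$ are the morphisms $C\to X$ of degree $d$. Their number is denoted by $N_d$. For a geometric point $x$ of $X$, we denote by $M_e(x)$ the scheme of morphisms $\PP^1\to X$ of degree $e$ which send $\infty$ to $x$.

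Let $G$ be a split, simply connected, almost simple group of rank $t$, and let
\[1\to G\to H\xrightarrow{\ \chi\ }\Gm\to1\]
be an extension with $H$ split reductive. Let $B$ be a Borel subgroup of $H$, and $\mathfrak n$ the Lie algebra of its unipotent radical. For an $H$-torsor $\cE$, we denote by $\ad\cE$ the associated bundle with fibre $\operatorname{Lie}G$.

We fix a Zariski locally trivial $H$-torsor $\cT$ on $X$, with an isomorphism $\chi_*\cT\simeq\cO(1)$. Thus $\cT$ is a $G$-torsor over $\widehat X-\{0\}$. Its Atiyah bundle $\cA=T_\cT/H$ and the Atiyah bundle $\cA_1$ of $\cO(1)$ fit into exact sequences
\begin{equation}\label{atiyah}
0\to\ad\cT\to\cA\to\cA_1\to0,\qquad 0\to\cO_X\to\cA_1\to T_X\to0.
\end{equation}

Named constants depend only on $X$ and $\cT$. Constants implied by $O$ and $\ll$ may also depend on $k$ and $C$.
\end{notas}

\begin{rem}
A $G$-torsor gives such data with $H=G\times\Gm$. So does any vector bundle $E$ of rank $s\ge2$ and determinant $\cO(c)$, with $H=\{(h,z)\in\mathrm{GL}_s\times\Gm\mid\det h=z^c\}$. In that case $\ad\cT$ is the bundle of trace-free endomorphisms of $E$.
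\end{rem}

\subsection{The bundle attached to a rational point}

\begin{defi}
Let $L$ be a line bundle of degree $d$ on $C$. We denote by $\Bun_L$ the smooth connected stack of $H$-torsors $\cE$ on $C$ with an isomorphism $\chi_*\cE\simeq L$. Automorphism groups are taken in this stack.

Let $Q_L\subset H^0(C,L)^{N+1}$ be the cone of sections which satisfy the equations of $\widehat X$. A non-zero $x\in Q_L$ has a base divisor $\mathrm{Bs}(x)$, and it defines a morphism $f_x:C\to X$ of degree $d-\deg\mathrm{Bs}(x)$. On the open set $U_L$ of sections without base points we have a morphism
\[\Phi:U_L\to\Bun_L,\qquad x\mapsto f_x^*\cT .\]
Note that $(q-1)N_d=\sum_L\sharp U_L(k)$, where $L$ runs over the $h_F$ classes of degree $d$.
\end{defi}

\subsection{Stable maps}

We use two compactifications by stable maps. They are proper in every characteristic \cite{AO}. The scheme $\Mor_e(C,X)$ is compactified by stable maps to $C\times X$, and the component which dominates $C$ is called the \emph{root}. The quotient of $M_e(x)$ by $\Aut(\PP^1,\infty)$ is compactified by one-pointed stable maps. There the root is the marked component, and we give it a generic parametrization with the marked point at $\infty$. In both spaces, the locus where a given node persists is locally defined by one equation.

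Let $u$ be such a stable map with $\nu$ nodes. Let $u_0,\dots,u_\nu$ be its components, of degrees $e_0,\dots,e_\nu$, numbered outwards from the root $u_0$. For $i\ge1$, parametrize $u_i$ generically, with $\infty$ at the node which leads to the root. This adds $2\nu$ to the transcendence degree. Now specify first the positions of the $\nu$ nodes, and then $u_0,\dots,u_\nu$ in turn. If $t_i$ is the transcendence degree of $u_i$ over the preceding data, then
\begin{equation}\label{count}
\trdeg u\le t_0+\dots+t_\nu-\nu ,
\end{equation}
with equality only if the positions of the nodes are generic. For $i\ge1$, the map $u_i$ is the generic point of a subvariety of dimension $t_i$ of some $M_{e_i}(x_i)$.

\section{Tamagawa measures}

\subsection{Hypotheses on the varieties and the bundles}

\begin{hypgeo}
We assume the following.
\begin{itemize}
\item[(G1)] One has $\dim M_e(x)\le\iota e$ for all $e$ and all geometric points $x$.
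\item[(G2)] For all sufficiently large $e$, and all geometric points $x$, the scheme $M_e(x)$ is irreducible and contains a very free curve.
\end{itemize}
\end{hypgeo}

\begin{hyppos}
We also assume the following.
\begin{itemize}
\item[(A)] There is a morphism $f:\PP^1_{\kb}\to X$ such that $f^*\cA$ is ample.
\end{itemize}
\end{hyppos}

Such a morphism $f$ is unobstructed, so (A) is an open condition in families, also in mixed characteristic. It excludes, for instance, sums of line bundles.

\subsection{The limit measure}

One has $\Bun_L(k)=G(F)\backslash G(\mathbf A_F)/K$, where $K$ is a product of hyperspecial subgroups. The Tamagawa number of $G$ is one \cite{Ha2}. Hence
\begin{equation}\label{mass}
\mathfrak m:=\sum_{\cE\in\Bun_L(k)}\frac1{\sharp\Aut\cE}
=q^{(g-1)\dim G}\prod_v\frac{q_v^{\dim G}}{\sharp G(k_v)} .
\end{equation}

\begin{defi}
The \emph{Tamagawa measure} on $\Bun_L(k)$ is the probability measure given by $\mu(\cE)=1/(\mathfrak m\,\sharp\Aut\cE)$.
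\end{defi}

\subsection{Reduction theory}

\begin{defi}
For $\cE\in\Bun_L(k)$, let $\|\cE\|$ be the maximum of $0$ and of the degrees of the bundles with fibre $\mathfrak n$ attached to the $B$-reductions of $\cE$.

Fix a place $v_0$, a uniformizer $\pi$ at $v_0$, and a root subgroup $x_\alpha:\mathbf G_a\to G$. Trivialize $\cE$ on the formal disc at $v_0$ and reglue it by $x_\alpha(u/\pi)$. This gives a family $(\cE_u)_{u\in\Aff^1}$ with $\cE_0=\cE$, which we call an \emph{elementary family}. We say that $\cE_0$ and $\cE_1$ are \emph{adjacent}.
\end{defi}

Since the affine Grassmannian is ind-projective, an elementary family extends to $\PP^1$.

\begin{lemma}\label{reduction}
The following hold uniformly in $L$ and in $T\ge1$.
\begin{itemize}
\item[(i)] There are $O(T^t)$ bundles with $\|\cE\|\le T$. The others have total measure $O(q^{-T/2})$.
\item[(ii)] Both $\dim\Aut\cE$ and $h^0(\ad\cE)$ equal $\|\cE\|+O(1)$. For each representation $E$ of $H$ there is a constant $c$ such that the associated bundle $E_\cE$ satisfies $h^0(E_\cE)\le c(d+\|\cE\|)+O(1)$.
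\item[(iii)] There is a constant $c_1\ge1$ with the following property. Any two bundles with $\|\cE\|\le T$ are joined by a chain of $O(T)$ successively adjacent bundles, all with $\|\cE\|\le c_1T+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a reduction which maximizes $\deg\mathfrak n$, the line bundles attached to the simple roots have degree at least $-O(1)$ \cite{Ha1}. For each such degree there are $O(1)$ $B$-torsors. Their automorphism groups have dimension $\deg\mathfrak n+O(1)$ and order $\gg q^{\deg\mathfrak n}$. This gives (i). Assertion (ii) follows by filtering the associated bundles by line bundles.

The group $G(\cO_{v_0})$ is a maximal subgroup of $G(F_{v_0})$, so together with $x_\alpha(1/\pi)$ it generates $G(F_{v_0})$. Regluing a $B$-reduction by the value of a coroot at $\pi$ therefore takes $O(1)$ steps. By $O(T)$ such regluings, which follow a line segment in the space of degrees, we bring the degrees of the root bundles into a bounded range. By (ii), the intermediate bundles satisfy the required bound. The bundles so reached are finite in number up to twists by the centre of $H$, even when $L$ varies. Those with the same $L$ are joined to each other by strong approximation.
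\end{proof}

\section{Presentation of the result}

\subsection{Geometry of the examples}

\begin{prop}\label{examples}
Hypotheses \textup{(G1)} and \textup{(G2)} hold in the following cases.
\begin{itemize}
\item[(i)] $X$ is the quotient of a split semisimple group by a reduced maximal parabolic subgroup.
\item[(ii)] $X\subset\PP^{n+1}$ is a smooth hypersurface of degree $r\ge3$, with $n\ge3(r-1)2^{r-1}$, in characteristic zero or greater than $r$, and the lines through each point of $X$ form a family of dimension $n-r$.
\end{itemize}
\end{prop}

The last condition in (ii) is open, and it holds for a general complex hypersurface \cite[Theorem 2.1]{HRS}.

\begin{proof}
(i) All rational curves are free, which gives (G1). The stack of stable maps of genus zero is smooth and proper over $\mathbf Z$, and it is connected over $\mathbf C$ \cite{KP,Th}. So it is irreducible in every characteristic. Since the stabilizer of $x$ is connected, $M_e(x)$ is irreducible. Attaching lines to a very free curve and smoothing gives very free curves of all large degrees.

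(ii) Here $\iota=n+2-r$, and (G1) is assumed for $e=1$. We argue by induction, as in \cite{HRS}. For $e\ge2$, a component $Z$ of $M_e(x)$ has dimension at least $2\iota\ge n+2$. By bend and break, its closure contains a divisor of reducible stable maps. At a generic point of this divisor, \eqref{count} gives $\dim Z-1\le\iota e-1$. This proves (G1).

By \cite[Theorem 1.2]{BS}, the morphisms of degree $e$ which are not very free form a set of dimension at most $\iota e-2$, as soon as $e$ is large in terms of $n$ and $r$. Consider the polynomial solutions of degree $e$ of the equation of $X$ whose leading coefficient is a fixed lift of $x$. They form a weighted cone, defined by $re$ equations in $(n+2)e$ variables, which contains $M_e(x)$ as an open set. By (G1), the solutions with $j\ge1$ base points form a set of dimension at most $j+\iota(e-j)\le\iota e-2$. So the cone is a complete intersection of dimension $\iota e$ which is regular in codimension one. It is normal and connected, hence irreducible. This proves (G2).
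\end{proof}

\begin{prop}\label{stable}
Let $X$ and $\cT$ be as above, but over $\mathbf C$. If \textup{(G2)} holds and $\ad\cT$ is slope-stable, then \textup{(A)} holds.
\end{prop}

\begin{proof}
We first show that every non-zero torsion-free quotient of $\cA$ has positive degree. This holds for $\cA_1$ and $\bigwedge^2\cA_1$, since they are ample on very free curves. Suppose that $\cA$ has a stable quotient of degree at most zero. The map from $\ad\cT$ to this quotient is non-zero, hence an isomorphism in codimension one. So the first sequence in \eqref{atiyah} splits.

A splitting is a $\Gm$-invariant connection on the $G$-torsor $\cT\to\widehat X-\{0\}$. Its curvature $\bigwedge^2\cA_1\to\ad\cT$ vanishes by comparison of slopes. The space $\widehat X-\{0\}$ is simply connected, since $X$ is simply connected and $\cO(1)$ is primitive. Decomposing the horizontal sections of $\ad\cT$ under $\Gm$, we find that $\ad\cT$ is a sum of line bundles. This contradicts stability.

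We now use the argument of Grauert and M\"ulich. Let $M$ be the space of very free morphisms of a large degree $e$, let $f\in M$ be general, and let $s$ be the rank of $\cA$. The map $M\times\PP^1\to X$ is smooth with irreducible fibres. Its relative tangent bundle has slopes at least $-1$ on $\{f\}\times\PP^1$. By the descent lemma \cite[II, 2.1.2]{OSS}, each step of the Harder--Narasimhan filtration of $f^*\cA$ at which the slope jumps by at least $2$ comes from a subsheaf of $\cA$. So if $f^*\cA$ is not ample, $\cA$ has a non-zero torsion-free quotient of degree at most $s^2$ on $f$. This degree is a positive multiple of $e$, which is impossible for $e>s^2$.
\end{proof}

\subsection{Statement of the result}

\begin{theo}\label{main}
Assume \textup{(G1)}, \textup{(G2)} and \textup{(A)}. There are constants $q_0$ and $\delta>0$ with the following property. If $q\ge q_0$, then for every curve $C$ over $k$ and every line bundle $L$ of degree $d\ge1$ on $C$,
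\[\sum_{\cE\in\Bun_L(k)}\Bigl|\,\sharp\{x\in U_L(k)\mid\Phi(x)\simeq\cE\}-\mu(\cE)\,\sharp U_L(k)\Bigr|\ll q^{(\iota-\delta)d}.\]
\end{theo}

The error saves a power whenever $N_d$ has the order $q^{\iota d}$ predicted by Manin. The asymptotic formula for $N_d$ is known in case (i) of Proposition \ref{examples} for every $C$ \cite{Ha2,LY,Pe1}, and in case (ii) for $C=\PP^1$ \cite{Lee,BS}.

\begin{rem}\label{uniform}
The constants $q_0$ and $\delta$ are computed from three finite sets of data. These are the integers $m$ and $m_1$ of \S\ref{s:m}, the charts of \S\ref{s:local}, and the embedding used in Lemma \ref{complexity}. Assertion (i) of Lemma \ref{m} is used for only finitely many degrees, and the threshold in (G2) is uniform in each family of Proposition \ref{examples}. All these data therefore spread out. So, in these examples, if $X$ and $\cT$ are defined in characteristic zero and satisfy (A), the same constants serve for all their reductions over a dense open subset of a base of finite type over $\mathbf Z$.
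\end{rem}

\subsection{Slopes on hypersurfaces}

\begin{cor}
Let $r\ge3$ and $n\ge3(r-1)2^{r-1}$. There are a constant $q_0$ and a non-zero integral polynomial in the coefficients of a form of degree $r$ in $n+2$ variables with the following property. Let $X$ be a hypersurface over $\mathbf F_q$, with $q\ge q_0$, at which this polynomial does not vanish. Choose $f$ uniformly among the $\mathbf F_q$-morphisms $\PP^1\to X$ of degree $d$.

Then the law of $f^*T_X$ is exponentially close in $d$, in total variation, to the law which gives each bundle $E$ of rank $n$ and degree $\iota d$ a weight proportional to $1/\sharp\Aut E$. In particular, as $d$ tends to infinity with $n\mid\iota d$,
\[\operatorname{Prob}\bigl(f^*T_X\simeq\cO(\iota d/n)^n\bigr)\longrightarrow\prod_{i=1}^{n-1}(1-q^{-i}).\]
\end{cor}

\begin{proof}
The complex Fermat hypersurface has a K\"ahler--Einstein metric \cite[\S6.3]{Ti}. This metric is irreducible, not symmetric and not Ricci-flat, so its holonomy is $U(n)$ by Berger's theorem. The bundle of trace-free endomorphisms of the tangent bundle is therefore stable. By openness of stability, the same holds for a general complex hypersurface. Propositions \ref{examples} and \ref{stable} and Remark \ref{uniform} now allow us to apply the theorem. For $G=\mathrm{SL}_n$ and $C=\PP^1$, formula \eqref{mass} gives $1/(\mathfrak m\,\sharp G(k))=\prod_{i=1}^{n-1}(1-q^{-i})$.
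\end{proof}

\subsection{Bundles of flag varieties}

\begin{notas}
Let $V=\cT/B$. A point of $V(F)$ is a morphism $f:C\to X$ with a $B$-reduction of $f^*\cT$. Its heights with respect to all the line bundles on $V$ are recorded by the degree $\beta$ of this $B$-torsor. We put $d=\chi(\beta)$, and we denote by $|\beta|$ the largest absolute value of a root on $\beta$. The anticanonical height of the point is $q^{\iota d+\omega(\beta)}$, where $\omega(\beta)=-\deg\mathfrak n$. Let $N_\beta(V)$ be the number of points of class $\beta$, and let
\[\tau=\Bigl(\frac{h_Fq^{1-g}}{q-1}\Bigr)^{t}q^{(1-g)\dim H/B}\prod_v\Bigl(1-\frac1{q_v}\Bigr)^t\frac{\sharp(H/B)(k_v)}{q_v^{\dim H/B}} .\]
This is $(\log q)^t$ times the Tamagawa number of $H/B$ defined in \cite{Pe1}.
\end{notas}

\begin{cor}
Under the hypotheses of Theorem \ref{main}, there is $\delta'>0$ such that, for $q\ge q_0$ and $|\beta|\le\delta'd$,
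\[N_\beta(V)=\tau\,q^{\omega(\beta)}\bigl(N_d+O(q^{(\iota-\delta/2)d})\bigr).\]
\end{cor}

The Tamagawa number of $V$ is the product of those of $X$ and $H/B$. So Peyre's formula for $X$ implies Peyre's formula for $V$ in this cone, with no exceptional set. The cone contains classes for which $\omega(\beta)$ is negative and proportional to $d$. For these classes, only an exponentially small proportion of the fibres contain a point.

\begin{proof}
Let $r_\beta(\cE)$ be the number of $B$-reductions of $\cE$ of degree $\beta$. Counting $B$-torsors gives
\[\sum_\cE\frac{r_\beta(\cE)}{\sharp\Aut\cE}=\Bigl(\frac{h_F}{q-1}\Bigr)^tq^{\omega(\beta)+(g-1)\dim H/B}.\]
By \eqref{mass}, this says that $\sum_\cE r_\beta(\cE)\mu(\cE)=\tau q^{\omega(\beta)}$. If $r_\beta(\cE)\ne0$, then $\sharp\Aut\cE\ll q^{h^0(\mathrm{End}(\ad\cE))}\ll q^{c|\beta|}$ for a constant $c$. The same identity then gives $r_\beta(\cE)\ll q^{\omega(\beta)+c|\beta|}$. Take $\delta'=\delta/2c$, apply the theorem, and sum over $L$.
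\end{proof}

\section{Proof of the result}

We may assume that $d$ is large. Until \S\ref{s:end} we work over $\kb$ and its algebraically closed extensions.

\subsection{Auxiliary rational curves}\label{s:m}

\begin{notas}
For a morphism $f$ from a smooth projective curve to $X$, let $\lambda(f)$ be the largest degree of an invertible subsheaf of $f^*\cA^\vee$. This function is upper semicontinuous, and it vanishes on constant maps. On $\PP^1$, it is negative if and only if $f^*\cA$ is ample. We choose $m_1\ge0$ such that $\cA(m_1)$ is globally generated, so that $\lambda(f)\le m_1\deg f$. For an irreducible family $Z$, we denote by $\lambda(Z)$ the generic value.
\end{notas}

\begin{lemma}\label{semi}
If $f$ specializes to a stable map with components $u_i$, then $\lambda(f)\le\sum_i\lambda(u_i)$.
\end{lemma}

\begin{proof}
Take a regular semistable model over a discrete valuation ring, such that a subsheaf of degree $\lambda(f)$ is defined on the generic fibre. The additional components are contracted in $X$. The saturation of the subsheaf on the model is reflexive of rank one, hence invertible. It injects into the pull-back of $\cA^\vee$ on each component of the special fibre. Now add the degrees.
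\end{proof}

\begin{lemma}\label{m}
There is an integer $m$, beyond the threshold of \textup{(G2)}, with the following properties.
\begin{itemize}
\item[(i)] For all $e\ge m$ and all $x$, one has $\lambda(M_e(x))<0$.
\item[(ii)] If $x$ lies over the generic point of $X$, then $\ad\cT$ is trivial on the generic member of $M_m(x)$, and non-trivial on some member.
\end{itemize}
\end{lemma}

\begin{proof}
By (A), the curves of some degree $e_1$ on which $\cA$ is ample cover a dense open set. By (G2), there are very free curves through $x$ which meet this open set and have bounded degree, in each class modulo $e_1$. Attach to one of them $j$ curves of the first kind. The resulting comb can be smoothed with $x$ fixed \cite[II.7]{Ko}. By Lemma \ref{semi}, the smoothing has $\lambda<0$ as soon as $j$ is large, independently of $x$. So (i) holds for every large $m$.

Suppose that $m$ is the image under $\chi$ of a central cocharacter. Then $\Bun_{\cO(m)}$, for the curve $\PP^1$, has an open dense point with trivial adjoint bundle. By \eqref{atiyah}, the map from $M_m(x)$ to this stack is smooth wherever $\cA$ is ample. This gives the first half of (ii).

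For the second half, it suffices to find one rational curve through $x$ on which $\ad\cT$ is non-trivial. We can then take $m$ divisible by its degree and pass to a cover. Suppose that there is no such curve; we argue in the spirit of \cite{BdS}. Let $e$ be large, and let $S$ be the closure of the image of $M_e(x)$ in the space of stable maps.

The locus in $S$ where $\ad\cT$ is non-trivial is defined by $H^1(\ad\cT(-\infty))\neq0$. It is therefore the zero locus of a determinant. Let $u$ be a point of $S$ of codimension at most one. By \eqref{count} and (G1), $u$ has at most one node, and this node is a generic point of the root. So each component of $u$ passes through a point over the generic point of $X$, and $\ad\cT$ is trivial on $u$. The locus is thus empty.

Transport from $x$ along the curves now lifts the universal curve over $S$ to the frame bundle of $\ad\cT$. The image is proper and affine over $X$, hence finite over $X$. So the transport from $x$ to a given point takes only finitely many values. On the other hand, take $f\in M_e(x)$ with $f^*\cA$ ample. Since $H^1(f^*\cA(-2))=0$, evaluation over $0$ and $\infty$ is a smooth map from the scheme of equivariant morphisms $f^*\cT\to\cT$ to $\cT\times\cT$, near the tautological morphism. So the transport from $x$ to $f(0)$ takes infinitely many values. This is a contradiction.
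\end{proof}

\subsection{Positivity along most curves}

\begin{prop}\label{deviation}
There are constants $\varepsilon,A>0$ such that every irreducible subvariety $Z$ of $\Mor_e(C,X)$ satisfies
\[\lambda(Z)+\varepsilon e\le A(\iota e-\dim Z)+O(1).\]
\end{prop}

\begin{proof}
Put $m_2=2(N+1)m$, $\varepsilon=1/m_2$ and $A=(m_1+1)(m_2+1)$. For a family $Z$ of maps of degree $e$, put
\[\varphi(Z)=\lambda(Z)+\varepsilon e-A(\iota e-\dim Z).\]
We prove the following two assertions by induction on $e$, over all algebraically closed extensions of $\kb$.
\begin{itemize}
\item[(a)] If $Z\subset M_e(x)$ and $e\ge m$, then $\varphi(Z)\le0$.
\item[(b)] If $Z\subset\Mor_e(C,X)$, then $\varphi(Z)\le A(m_2+g)$.
\end{itemize}
In (a) we may assume that $Z$ is stable under $\Aut(\PP^1,\infty)$, and we read $g$ as $0$.

Suppose first that $\dim Z<m_2+g$. Then (b) follows from $\lambda(Z)\le m_1e$. In (a), put $c=\iota e-\dim Z$, which is non-negative. If $c=0$, then $Z$ is dense in $M_e(x)$ and $e<m_2$, so Lemma \ref{m}(i) gives the result. If $c\ge1$, then $e\le(m_2+1)c$, and $\varphi(Z)\le(m_1+1)e-Ac\le0$.

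Suppose now that $\dim Z\ge m_2+g$. Fixing $L=f^*\cO(1)$ leaves a subvariety of dimension at least $m_2$ in the projective space of $H^0(L)^{N+1}$. Its closure meets the linear space of sections which vanish to order $m$ at two given points. Hence the closure of $Z$ contains a stable map with a node which has degree at least $m$ on each side.

Let $u$ be a generic point of the divisor on which this node persists, so that $\trdeg u=\dim Z-1$. Let $Z_0,\dots,Z_\nu$ be the families, of dimensions $t_0,\dots,t_\nu$, whose generic points are the components of $u$. By \eqref{count} and Lemma \ref{semi},
\[\varphi(Z)\le\sum_i\varphi(Z_i)-A(\nu-1).\]
All the degrees $e_i$ are smaller than $e$. The induction hypothesis applies to the root in case (b), and to every component of degree at least $m$. If $\nu=1$, there is no other component. If $\nu\ge2$, there are at most $\nu+1\le3(\nu-1)$ others. By (G1), each of them has $\varphi(Z_i)\le(m_1+1)m\le A/3$. This proves (a) and (b).
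\end{proof}

\begin{defi}
Let $0<\eta\le1/2$ be a constant, to be fixed in \S\ref{s:local}. A non-zero $x\in Q_L$ is \emph{good} if $\deg\mathrm{Bs}(x)\le\eta d$ and $\lambda(f_x)\le-\varepsilon d/4$. We denote by $Q^{\rm bad}$ the closure of the set of points which are not good.
\end{defi}

By Serre duality, a good point satisfies
\begin{equation}\label{H1}
H^1(C,f_x^*\cA(-D))=0\qquad\text{if }\deg D\le\varepsilon d/8 .
\end{equation}
In particular $U_L-Q^{\rm bad}$ is smooth of dimension $d_0=\iota d+(n+1)(1-g)$, and $\Phi$ is smooth on it.

\begin{cor}\label{bad}
One has $\dim Q_L\le\iota d+O(1)$. There is a constant $\kappa>0$ such that $\dim Q^{\rm bad}\le(\iota-\kappa)d+O(1)$.
\end{cor}

\begin{proof}
The maps of degree $e$ with $\lambda\ge-\varepsilon e/2$ form a set of dimension at most $(\iota-\varepsilon/2A)e+O(1)$. The others are unobstructed when $e$ is large. Hence $\dim\Mor_e(C,X)\le\iota e+O(1)$. The sections whose base divisor has degree $j$ therefore form a set of dimension at most $\iota d-(\iota-1)j+O(1)$. We may take $\kappa=\min(\eta,\varepsilon/4A)$.
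\end{proof}

\subsection{Local models}\label{s:local}

\begin{notas}
Let $I$ be the homogeneous ideal of $X$. We cover $X$ by finitely many \emph{charts} $\{\Delta\ne0\}$, where $\Delta$ is a form of positive degree. Each chart is equipped with
\begin{itemize}
\item a section $\varsigma$ of $\cT$;
\item a partition $(w,y)$ of the coordinates, with $w\in\Aff^{n+1}$ and $y\in\Aff^{N-n}$;
\item forms $\Psi=(\Psi_1,\dots,\Psi_{N-n})$ in $I$ such that $\Delta I\subset(\Psi)$ and $\det\partial_y\Psi$ divides $\Delta$.
\end{itemize}
The matrix $\Xi=\Delta(\partial_y\Psi)^{-1}$ has polynomial entries.

Embed $H$ in a special linear group. Choose $a_0\ge1$ such that the transition matrices between any two charts $\Delta$ and $\Delta'$ have denominator $(\Delta\Delta')^{a_0}$, and such that $\chi(\varsigma)^{\pm1}$ has denominator $\Delta^{a_0}$. Put $b=2a_0$ and $a=4a_0+1$. We fix $\eta$ so that $(a+1)\eta\deg\Delta\le\varepsilon/8$ for all charts.

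Fix a chart and an integer $l\ge1$. A \emph{formal solution} over a ring is a pair $(D,z)$. Here $D$ is a relative effective divisor of degree $l$ on $C$. The section $z=(w,y)$ of $L^{N+1}$ is defined on the completion $\widehat D$ and takes values in $\widehat X$, and $\Delta(z)$ generates the ideal of $D$. The \emph{jet} of $(D,z)$ is
\[\bigl(D,\ w\bmod(a+1)D,\ y\bmod aD\bigr).\]
\end{notas}

\begin{lemma}[cf.\ \cite{Dr}]\label{newton}
The jets of formal solutions are represented by a scheme $\Lambda$ of finite type. The formal solutions with a given jet correspond bijectively to the lifts of $w$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a local equation of $D$. Let $z$ be any section on $\widehat D$ such that $\Delta(z)/\varpi$ is a unit. Consider the condition
\begin{equation}\label{N}
\Xi(z)\Psi(z)\equiv0\pmod{\varpi^{a+1}}.
\end{equation}
By Taylor's formula, it holds if $z$ has the same jet as a formal solution. Conversely,
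\[\Xi(z)\Psi(w,y+\varpi^ay')=\Xi(z)\Psi(z)+\varpi^a\Delta(z)y'+\varpi^{2a}(\cdots).\]
If \eqref{N} holds, divide by $\varpi^{a+1}$ and apply Hensel's lemma. This gives a unique $y'$ with $\Psi(w,y+\varpi^ay')=0$. The resulting point lies on $\widehat X$, since $\varpi$ is not a zero divisor. So \eqref{N} depends only on the jet, and it defines $\Lambda$.
\end{proof}

\begin{notas}
Let $\Lambda^\circ\subset\Lambda$ be the open set where $z$ has no base point. There $z^*\cT$ is a torsor on $\widehat D$, trivialized by $\varsigma$ away from $D$. It defines a point $\gamma(z)$ of the Beilinson--Drinfeld Grassmannian of $H$. This point lies in the closed subscheme $\Gr$ where the poles are bounded by $a_0D$, which is projective over the space of divisors.

For two formal solutions with the same jet, the ratio of the two values of a transition matrix is congruent to $1$ modulo $\varpi^{a-1-2a_0}=\varpi^b$. Hence $\gamma$ is a morphism $\Lambda^\circ\to\Gr$. We denote by $\tL$ the normalization of the closure of its graph in $\Lambda\times\Gr$.

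Regluing $L$ along $D$ by $\chi(\varsigma)(z)$ gives a line bundle $L_z$, trivialized on $\widehat D$. By the same congruence, $L_z$ and its trivialization on $bD$ depend only on the jet, even when $z$ has base points. Let $\cE'\in\Bun_{L_z}$ have a compatible trivialization on $bD$. Then $\cE'$ can be reglued by any point of $\tL$ over the jet, because the congruence subgroup of level $bD$ acts trivially on $\Gr$. The result is a point of $\Bun_L$.
\end{notas}

Let $x^0$ be a closed point of $Q_L-Q^{\rm bad}$, with distinct base points $p_1,\dots,p_s$. For each $i$, choose a chart $\Delta_i$ which contains $f_{x^0}(p_i)$. On an \'etale neighbourhood $Q'$ of $x^0$ in $Q_L-Q^{\rm bad}$, the part of the divisor of $\Delta_i(x)$ near $p_i$ is a relative divisor $D_i$. We may assume that the $D_i$ are disjoint and contain all the base points, and that $p_i$ does not lie in the rest of the divisor of $\Delta_i(x)$. Put $D=\sum_i D_i$, so that $(a+1)\deg D\le\varepsilon d/8$.

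Taking jets gives a map $Q'\to\prod_i\Lambda_i$. Let $\cB$ be the stack of bundles $\cE'$ as above, trivialized on $bD$. It is smooth over the open subset of $\prod_i\Lambda_i$ where the divisors are disjoint. For $x\in Q'$, glue $f_x^*\cT$ on $C-D$ to the trivial torsor near $D$ by means of the sections $\varsigma$. This defines a morphism $Q'\to\cB$. On the preimage $U'$ of $U_L$, regluing by the points $\gamma(z_i)$ gives back $\Phi(x)$.

\begin{lemma}\label{smooth}
The morphism $Q'\to\cB$ is smooth at $x^0$.
\end{lemma}

\begin{proof}
We use the infinitesimal criterion. Take a small extension of Artinian rings, a deformation of $x^0$ over the quotient ring, and a lift of its image in $\cB$, with bundle $\cE'$. By formal gluing, a lift of the deformation consists of the following data, which must agree on the punctured neighbourhood of $D$.
\begin{itemize}
\item Over $C-D$, an equivariant morphism $\cE'\to\cT$.
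\item Over each $\widehat D_i$, a formal solution $z_i$ with the given jet, and a trivialization of $\cE'$ which extends the given one and is compatible with $\chi(\varsigma)(z_i)$.
\end{itemize}
The first datum exists because $C-D$ is affine and $\cT$ is smooth. It can be altered by any section of $f_{x^0}^*\cA$ on $C-D$. The second exists by Lemma \ref{newton}. It can be altered by any section of $f_{x^0}^*\cA(-(a+1)D)$ on $\widehat D$, since such a section changes neither the jets nor the trivialization on $bD$. By \eqref{H1}, the two can be made to agree.
\end{proof}

We shrink $Q'$ so that it is smooth of constant relative dimension over $\cB$. Suppose that $x^0$ lies in the closure of $U'$. Since $U'$ is smooth of dimension $d_0$, we may shrink the $\Lambda_i$ and $Q'$ so that each $\Lambda_i^\circ$ is smooth of some pure dimension $n_i$. The map $Q'\to\prod_i\Lambda_i$ then has relative dimension $d_0-\sum_i n_i$.

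\subsection{Indeterminacy at the base points}

\begin{prop}\label{indet}
Let $x$ be a point of the closure of $U'$ which has a base point of order at least $2m$ in $D_j$. Then the fibre of $\tL_j$ over the jet of $x$ has no isolated point.
\end{prop}

\begin{proof}
Suppose that it has one. By Lemma \ref{smooth}, the closure of the graph of $\gamma_j:U'\to\Gr$ is then quasi-finite over $Q'$ at some point above $x$. By Zariski's main theorem, $\gamma_j$ extends to an open subset $W$ of the normalization of the closure of $U'$, and $W$ contains a point above $x$. Let $\cM$ be the normalization of the closure of $U'\cap W$ in the product of $W$ with the space of stable maps. It is proper over $W$ and has dimension $d_0$.

Let $u$ be a point of codimension one in $\cM$ at which the curve is singular. Once the positions of the nodes are fixed, the root is given by a section of $L(-\mathrm{Bs})^{N+1}$ without base points. By \eqref{H1}, such sections form a space of dimension $\iota e_0+(n+1)(1-g)$. So \eqref{count} and (G1) give $d_0-1\le d_0-\nu$. Hence $u$ has a single node, and all its parameters are generic. In particular the node maps to a point $x_1$ over the generic point of $X$. The rational component, which we call the tail, is generic in $M_e(x_1)$ over the residue field of the image of $u$ in $W$. Suppose that $e\ge m$. By (G2) and properness, the tail can then be specialized to any stable map in the closure of $M_e(x_1)$, without leaving $\cM$.

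A stable map above $x$ has a node which cuts off a tree of degree at least $2m$. So there is such a point $u$ with $e\ge2m$. Specialize its tail to a chain of two very free curves, of degrees $e-m$ and $m$. Then pass to a generic point of the divisor on which the second node persists. This point has a tail of degree $m$. By Lemma \ref{m}(ii), we can specialize it to a point $u'\in\cM$ with an irreducible tail of degree $m$ on which $\ad\cT$ is non-trivial.

Work on a smooth chart of $\cM$ near $u'$. Let $\Sigma$ be the divisor of singular curves. The universal curve is normal; let $T$ be the union of its tails. Near $T$ we have two vector bundles. The first, $E_1$, is the pull-back of $\ad\cT$. The second, $E_2$, is the pull-back from $C\times W$ of the adjoint bundle defined by $\gamma_j$. They are identified away from $\Sigma$. Both are trivialized by $\varsigma$ away from the preimage of $D_j$. So they are identified outside the union of $T$ and a set of codimension two.

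At each generic point of $\Sigma$ the tail is generic, so $E_1$ is trivial on it by Lemma \ref{m}(ii). Over the corresponding discrete valuation ring, a resolution of the universal curve is obtained from the constant curve $C$ by blowing up points, and $E_1$ is trivial on all the exceptional curves. So $E_1$ descends to the constant curve. There it agrees with $E_2$ away from one point, hence everywhere.

The identification $E_1\simeq E_2$ therefore extends over the generic points of $T$. By normality it extends over all of $T$. But $E_2$ is trivial on every tail, which contradicts the choice of $u'$.
\end{proof}

\subsection{Averages of Hecke modifications}

\begin{notas}
We use constructible $\Ql$-complexes and derived functors, and we ignore Tate twists. On a smooth stack, we write $\cF\in P^{\le r}$ if the support of $\cH^i\cF$ has codimension at least $i-r$ for all $i$. This is the perverse $t$-structure, shifted so that lisse sheaves lie in its heart. Smooth pull-backs are exact for it. We say that $\cF$ is \emph{oscillating} if $R\Gamma_c(\cF\otimes\cL)=0$ for every lisse sheaf $\cL$.

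Let $\Omega$ be an algebraically closed field, and let $D$ be an effective divisor on $C_\Omega$. Let $\cB_0$ be a stack of $H$-torsors with fixed image under $\chi$, and with a compatible trivialization on a divisor disjoint from $D$. Let $\cB_1$ be the analogous stack with a further trivialization on $bD$.

Let $S$ be a smooth irreducible variety of dimension $\sigma$, with a quasi-finite map to the fibre of $\Gr$ over $D$. Suppose that regluing defines a morphism $\alpha:\cB_1\times S\to\cB_0$; that is, the images under $\chi$ match. For $s\in S(\Omega)$, the map $\alpha_s:\cB_1\to\cB_0$ is surjective. It is smooth, because its differential is the map on $H^1$ induced by an inclusion of sheaves with torsion cokernel. Its fibres are homogeneous under $G(\cO_{\widehat D})$, hence connected.
\end{notas}

\begin{prop}\label{mixing}
Let $\cF\in P^{\le r}$ be a complex on $\cB_0$ which is extended by zero from an open substack of finite type. Let $\cL$ be a lisse sheaf on $S$, and put $\cF'=\mathrm{pr}_{1!}(\alpha^*\cF\otimes\mathrm{pr}_2^*\cL)$. Then $\cF'\in P^{\le r+2\sigma}$. If $\cF$ is oscillating and $\sigma\ge1$, then $\cF'\in P^{\le r+2\sigma-1}$.
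\end{prop}

\begin{proof}
We may assume that $r=0$. The first assertion follows from \cite[4.2.4]{BBD}, since $\alpha$ is smooth.

If the second fails, there is a non-zero map $\cF'\to K'[-2\sigma]$ with $K'$ simple in the heart. By adjunction we get a non-zero map
\[\alpha^*\cF\otimes\mathrm{pr}_2^*\cL\to\mathrm{pr}_1^*K'.\]
Its target is simple, so it is surjective on perverse cohomology in degree $0$. It is therefore non-zero on the stalks over a dense open subset of $\operatorname{Supp}K'\times S$. Thus $K'$ is a quotient of $\alpha_s^*({}^p\cH^0\cF)$ for general $s$. Since $\alpha_s$ is smooth with connected fibres, we have $K'\simeq\alpha_s^*K$ for a simple quotient $K$ of ${}^p\cH^0\cF$ \cite[4.2.6.2]{BBD}.

There are only finitely many such quotients, since they are determined by their restrictions to the given open substack. So we can find $K$, and two points $s,s'$ with distinct images in $\Gr$, such that $\alpha_s^*K\simeq\alpha_{s'}^*K$. Let $Z\subsetneq\cB_0$ be the closed set where $K$ is not lisse. Then $\alpha_s^{-1}Z=\alpha_{s'}^{-1}Z$.

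Consider the $\Omega$-points of $\cB_0$ equipped with a trivialization on $\widehat D$. The group $\prod_{p\in D}G(\Omega(\!(t_p)\!))$ acts on them by regluing. The preimage of $Z$ is stable under $G(\cO_{\widehat D})$. It is also stable under an element $h\notin G(\cO_{\widehat D})$ which gives the relative position of $s$ and $s'$. Choose $p$ with $h_p\notin G(\Omega[\![t_p]\!])$.

The subgroup $G(\Omega[\![t_p]\!])$ is maximal and self-normalizing in $G(\Omega(\!(t_p)\!))$, because it is a maximal parabolic subgroup of the affine Tits system. So this subgroup and its conjugate by $h_p$ generate the whole group. Hence $Z$ is stable under all regluings at $p$. These act transitively on $\cB_0(\Omega)$, by generic triviality of torsors and strong approximation. So $Z$ is empty, and $K$ is a lisse sheaf.

By duality, the non-zero map $\cF\to K$ now shows that $R\Gamma_c(\cF\otimes K^\vee)\ne0$. This is a contradiction.
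\end{proof}

\subsection{Vanishing of cohomology}

\begin{notas}
Let $(\cE_u)$ be an elementary family with $\cE_0=\cE$. Let $\psi$ be a non-trivial additive character of $k$, and $\cL_\psi$ its Artin--Schreier sheaf. Put
\[\cY=U_L\times_{\Bun_L}\Aff^1 .\]
This is the scheme of pairs consisting of a point $u\in\Aff^1$ and an equivariant morphism $\cE_u\to\cT$.
\end{notas}

\begin{prop}\label{vanishing}
There is a constant $\rho>0$ such that
\[H^i_c(\cY_{\kb},\cL_\psi(u))=0\qquad\text{for }i>2\iota d+2\|\cE\|-\rho d+O(1).\]
\end{prop}

\begin{proof}
Let $\cF_0$ be the direct image with proper supports of $\cL_\psi$ under $\Aff^1\to\Bun_L$. By Lemma \ref{reduction}(ii), the fibres of this map have dimension at most $\|\cE\|+O(1)$. So $\cF_0$ lies in ordinary degrees at most $r_0=2\|\cE\|+O(1)$. Let $\cG$ be the extension by zero of $\Phi^*\cF_0$ to $Q_L$. We have to bound the degrees in $R\Gamma_c(Q_L,\cG)$.

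\emph{Reduction to sections with many base points.}
Put $\rho=\kappa/(m_2+1)$ and $R=\lfloor\rho d\rfloor$, where $m_2=2(N+1)m$ as before. Choose distinct points $p_1,\dots,p_R$ of $C(\kb)$ away from $v_0$. Let $\mathsf i:Q^\flat\hookrightarrow Q_L$ be the subcone of sections which vanish to order $2m$ at each $p_j$.

A central cocharacter of $H$ acts on $\cY$, compatibly with a positive power of the scaling action on $Q_L$. So $\cG$ and $\mathsf i^!\cG$ are equivariant for a contracting action. By the contraction principle (cf.\ \cite{Br}), the compactly supported cohomology of each of them is the costalk of $\cG$ at the vertex. Hence
\[R\Gamma_c(Q_L,\cG)\simeq R\Gamma_c(Q^\flat,\mathsf i^!\cG).\]

The subcone $Q^\flat$ is defined by $m_2R$ equations. By Artin's theorem \cite[4.1]{BBD}, the complex $\mathsf i^!\cG$ lies in usual perverse degrees at most $r_0+\dim Q_L+m_2R$. By Corollary \ref{bad}, its compactly supported cohomology on $Q^\flat\cap Q^{\rm bad}$ therefore vanishes in degrees above
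\[r_0+\dim Q_L+m_2R+\dim Q^{\rm bad}\le r_0+2\iota d-R+O(1).\]
It remains to prove the following estimate for every point $\xi$ of $Q^\flat-Q^{\rm bad}$, where $\dim\xi$ is the dimension of the closure of $\xi$:
\begin{equation}\label{stalk}
\cH^i(\mathsf i^!\cG)_\xi=0\qquad\text{for }i>r_0+2(d_0-\dim\xi)-R .
\end{equation}

\emph{Local description.}
We may assume that $\xi$ lies in the closure of $U_L$. We work on a neighbourhood $Q'$ as in \S\ref{s:local}, whose first $R$ base points are $p_1,\dots,p_R$. We may assume that $D_1,\dots,D_R$ avoid $v_0$. The preimage of $Q^\flat$ is defined by a closed condition on each of the jets $z_1,\dots,z_R$. For $j\le R$, let $\tL^\flat_j\subset\tL_j$ be the corresponding closed set.

For each $j$, extend the constant sheaf by zero from $\Lambda_j^\circ$ to $\tL_j$. Let $K_j$ be the $!$-restriction of this sheaf to $\tL_j^\flat$ if $j\le R$, and the sheaf itself if $j>R$. Put
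\[\widetilde Q=Q'\times_{\prod\Lambda_j}\textstyle\prod\tL_j .\]
It is proper over $Q'$, and the projection is an isomorphism over $U'$. By Lemma \ref{smooth}, regluing gives a smooth morphism $\widetilde Q\to\prod_j\tL_j\times\Bun_L$. By base change and the K\"unneth formula, $\mathsf i^!\cG$ is therefore the proper direct image of the pull-back of
\[K_1\boxtimes\dots\boxtimes K_s\boxtimes\cF_0 .\]

Let $z=(z_j)$ be the image of $\xi$, and pass to a geometric point above it. For $j\le R$, let $Y_j$ be the fibre of $\tL_j$ over $z_j$. Let $\cB_j$ be the stack of bundles trivialized on $b(D_1+\dots+D_j)$, with $L$ reglued along these divisors. In particular $\cB_0=\Bun_L$. Using the regluing maps $\alpha_j:\cB_j\times Y_j\to\cB_{j-1}$, define
\[\cF_j=\mathrm{pr}_{1!}(\alpha_j^*\cF_{j-1}\otimes\mathrm{pr}_2^*K_j).\]
If some $z_j$ with $j>R$ has a base point, then $\mathsf i^!\cG$ vanishes on the fibre $Q'_z$. Otherwise, its restriction to $Q'_z$ is the pull-back of $\cF_R$ by a smooth morphism.

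\emph{Each $\cF_j$ is oscillating.}
Regluing at $v_0$ commutes with regluing along $D_1,\dots,D_j$. So $\cF_j$ is the direct image with proper supports of a complex $\cL_\psi\boxtimes K$ under a morphism $\Aff^1\times Y\to\cB_j$. Here $Y$ is the fibre over $\cE$ of $\cB_j\times Y_1\times\dots\times Y_j\to\Bun_L$. On each line $\Aff^1\times\{y\}$, this morphism is an elementary family, so it extends to $\PP^1$. A lisse sheaf on $\cB_j$ is therefore constant on these lines. The claim follows from $R\Gamma_c(\Aff^1,\cL_\psi)=0$.

\emph{The gain at each base point.}
For $j\le R$, the dual of $K_j[2n_j]$ is the restriction to $\tL_j^\flat$ of the direct image of the constant sheaf on $\Lambda^\circ_j$. It lies in ordinary degrees at least $0$. Since $\tL_j$ is normal, its $\cH^0$ is the constant sheaf, which has no section with nowhere dense support. By duality, the stalk of $K_j$ at a point $y$ lies in degrees at most $2(n_j-\dim y)$. This bound is attained only if $y$ is a generic point of $\tL_j^\flat$.

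Put $c_j=n_j-\dim z_j$. Stratify $Y_j$ by smooth irreducible varieties on which $K_j$ has lisse cohomology. On a stratum of dimension $\sigma$, the complex $K_j$ lies in degrees at most $2c_j-2\sigma$. If $\sigma=0$, the stratum is not isolated in $Y_j$, by Proposition \ref{indet}. So it is not a generic point of $\tL^\flat_j$, and the bound improves to $2c_j-1$.

Apply the first assertion of Proposition \ref{mixing} to the strata of dimension zero, and the second to the other strata. We find that $\cF_{j-1}\in P^{\le r}$ implies $\cF_j\in P^{\le r+2c_j-1}$. Hence
\[\cF_R\in P^{\le r_0+2\sum_jc_j-R}.\]
Let $c$ be the codimension of $\xi$ in $Q'_z$. The stalk of $\mathsf i^!\cG$ at $\xi$ lies in degrees at most $r_0+2\sum_jc_j+c-R$. Since $\sum_jc_j+c\le d_0-\dim\xi$, this proves \eqref{stalk}.
\end{proof}

\subsection{End of the proof}\label{s:end}

\begin{lemma}\label{complexity}
There is a constant $c_2$ such that
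\[\sum_i\dim H^i_c(\cY_{\kb},\cL_\psi(u))\ll c_2^{d+\|\cE\|}.\]
Moreover, the set $U_\cE=\{x\in U_L\mid\Phi(x)\simeq\cE\}$ satisfies $\sharp U_\cE(k)\ll c_2^{d+\|\cE\|}q^{\dim U_\cE}$.
\end{lemma}

\begin{proof}
The variety $\cT$ is affine over $\widehat X-\{0\}$. So there are representations $E$ and $E'$ of $H$ such that $\cT$ is the zero locus in $(\Aff^{N+1}-\{0\})\times E$ of an equivariant polynomial map to $E'$.

A point of $\cY$ is then a triple $(u,x,y)$. Here $x\in H^0(L)^{N+1}$ has no base point, and $y\in H^0(E_\cE(cv_0))$ for a constant $c$. The conditions are that $y$ be a section of $E_{\cE_u}$ and that the polynomial map vanish. They are equations whose degree is bounded by a constant.

To express the absence of base points, fix two sections $s_1,s_2$ of $L^3$ without common zero. Add unknowns $w_1,w_2\in H^0(L^2)^{N+1}$ with $x\cdot w_i=s_i$. By the Koszul complex, this replaces $\cY$ by an affine bundle over it, which only shifts the cohomology. By Lemma \ref{reduction}(ii), the numbers of variables and equations are at most a constant times $d+\|\cE\|$, up to $O(1)$.

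The first bound now follows from \cite[Theorem 12]{Ka}. For the second, put $u=0$. By B\'ezout's theorem, the sum of the degrees of the components of the resulting variety is $\ll c_2^{d+\|\cE\|}$. The same bound then holds for the closure of its linear projection $U_\cE$, and this gives the bound for the number of points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\theta=\rho/4c_1$ and $T=\theta d$. Note that $\theta\le\kappa$. Let $n(\cE)$ be the number of $x\in U_L(k)$ with $\Phi(x)\simeq\cE$, and put
\[J(\cE)=n(\cE)\,\sharp\Aut\cE .\]
Thus $J(\cE)$ is the number of equivariant morphisms $\cE\to\cT$. Below, $c_3$ is a sufficiently large constant.

By Lemma \ref{reduction}(ii), $\|\Phi(x)\|$ is at most a constant times $d$, up to $O(1)$. So only $O(d^t)$ bundles occur. Lemma \ref{complexity} and Corollary \ref{bad} give $\sharp U_L(k)\ll c_3^dq^{\iota d}$. Since $\Phi$ is smooth outside $Q^{\rm bad}$, we also have
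\[\dim U_\cE\le\iota d-\min(\kappa d,\|\cE\|)+O(1).\]
It follows that
\begin{equation}\label{tail}
\sum_{\|\cE\|>T}n(\cE)\ll c_3^d\,q^{(\iota-\theta)d}.
\end{equation}

Consider now an elementary family with $\|\cE_0\|\le c_1T+O(1)$. The trace formula, Deligne's bound, Proposition \ref{vanishing} and Lemma \ref{complexity} give
\[\sum_{u\in k}\psi(u)J(\cE_u)\ll c_2^{2d}\,q^{(\iota-\rho/4)d}\]
for every non-trivial $\psi$. By Fourier inversion, $J(\cE_0)-J(\cE_1)$ satisfies the same bound. By Lemma \ref{reduction}(iii), there is therefore a number $J_0$ such that
\[n(\cE)=\mu(\cE)\bigl(J_0+O(c_3^dq^{(\iota-\theta)d})\bigr)\qquad\text{whenever }\|\cE\|\le T .\]

Sum over these bundles, and use \eqref{tail} and Lemma \ref{reduction}(i). This gives
\[J_0=\sharp U_L(k)+O(c_3^dq^{(\iota-\theta/2)d}).\]
The same two estimates bound the terms with $\|\cE\|>T$ in the sum of the theorem. That sum is therefore $O(c_3^dq^{(\iota-\theta/2)d})$. We may take $\delta=\theta/4$ and $q_0=c_3^{4/\theta}$.
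\end{proof}

\end{document}
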